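\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{MainTheor}[theorem]{\sc Main Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{klemma}[theorem]{\sc Key-Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\HKR}{\varphi_{\mathrm{HKR}}}
\newcommand{\GC}{\mathrm{GC}^{\mathrm{or}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\title{\sc Uniqueness of the exotic $L_\infty$ structure\\ on polyvector fields}
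\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Shoikhet deformed the Schouten bracket on an infinite-dimensional graded vector space to an $L_\infty$ algebra quasi-isomorphic to the Hochschild complex. We prove that over $\mathbb C$ \emph{every} non-trivial $L_\infty$ deformation of the Schouten bracket has this property, and that the normalized quasi-isomorphism is unique up to homotopy. Such statements were known for universal graph formulas. We assume only that the operations are continuous and that the grading has bounded gaps. For the polynomial algebra on infinitely many generators of degree one, we assume nothing. The proof expresses the Chevalley--Eilenberg cohomology of polyvector fields, in all degrees, through the cohomology of the oriented graph complex. For lacunary gradings the uniqueness is false.
\end{abstract}

\section*{Introduction}
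\subsection{}
By a theorem of Kontsevich [K97], the Hochschild complex of a polynomial algebra in finitely many variables is quasi-isomorphic to the Lie algebra of polyvector fields. Shoikhet [Sh] found a substitute for infinitely many variables. Let $V=\bigoplus_{i\ge0}V_i$ be a complex vector space with $\dim V_i<\infty$. He added higher brackets $\LL_4,\LL_6,\dots$ to the Schouten bracket on $T_\fin(V)$, and mapped the resulting \emph{exotic} $L_\infty$ algebra quasi-isomorphically to $\Hoch_\fin(S(V^*))$.

Willwacher [W2, Cor.~1] showed that the structure and the morphism exist over $\mathbb Q$. He also showed that they are essentially unique among \emph{universal formulas}, that is, among sums over graphs without oriented cycles. He extended the morphism to homotopy braces in [W3]. These results do not address the other operations on a given space $V$, and [W3] describes the passage from the Chevalley--Eilenberg complex to a graph complex as ad hoc.

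In this paper we remove the restriction to universal formulas. Main Theorem \ref{main}, valid over any field of characteristic zero, says the following. The $L_\infty$ structures extending the Schouten bracket are classified by one number $\lambda$. The conclusion of Shoikhet's theorem holds for such a structure if and only if $\lambda=1$, and then the quasi-isomorphism is unique up to homotopy. Over $\mathbb C$, any $\lambda\ne0$ can be rescaled to $1$.

We assume neither equivariance nor that the operations are polydifferential. For Shoikhet's spaces with bounded gaps in the grading, and for the full Hochschild complex of $\kk[x_1,x_2,\dots]$, we ask only that the operations commute with convergent sums. For the graded algebra $\kk[x_1,x_2,\dots]$ with $\deg x_i=1$, all multilinear maps are allowed. In that case there are, over $\mathbb C$ and up to quasi-isomorphism, \emph{exactly two} dg Lie algebras whose cohomology is the Schouten algebra.

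\subsection{}
The Main Theorem follows from a computation of the entire Chevalley--Eilenberg cohomology, Theorem \ref{cohom}. The closest earlier computations concern the limit of finite-dimensional spaces, where graphs with oriented cycles do contribute: see Kontsevich [K93], Willwacher [W1] and Dotsenko [D]. In our situation every oriented cycle is killed by an Eilenberg swindle.

Several tools are borrowed. The invariant theory is that of the Loday--Quillen--Tsygan theorem [L, Ch.~10]. Feigin and Tsygan [FT] applied it to an algebra isomorphic to its own matrix algebras, as we do. The swindle is modelled on infinite sum rings [Wa]. The change of variables in Section \ref{origin} comes from Gelfand--Kazhdan formal geometry, and the removal of legs in Section \ref{prcohom} is a variant of an argument in [W2].

Appendix A shows that some hypothesis on the gaps is necessary for the Main Theorem, and that bounded gaps are necessary for Theorem \ref{cohom}. Appendix B shows that for Shoikhet's spaces Theorem \ref{cohom} can fail without continuity. We do not know whether the Main Theorem itself needs continuity in the two cases where we assume it.

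\section{The set-up}
\subsection{Polyvector fields and Hochschild cochains}
The field $\kk$ has characteristic zero. Let $W=\bigoplus_{i\ge0}W_i$ be a vector space with a homogeneous basis $\{x_\alpha\}$. It is the space $V^*$ of [Sh], with the sign of the grading reversed. This \emph{auxiliary} grading produces no signs. For graded spaces $X,Y$, let $\Hom_\fin(X,Y)$ be the span of the homogeneous linear maps. Put
\[
T^p=\Hom_\fin(\Lambda^pW,S(W)),\qquad \Hoch^p=\Hom_\fin(S(W)^{\otimes p},S(W)).
\]
Up to the usual shift, $T=\bigoplus T^p$ is a graded Lie algebra under the Schouten bracket, and $\Hoch=\bigoplus\Hoch^p$ is a dg Lie algebra. We consider three types of spaces.
\begin{itemize}
\item[(I)] All $W_i$ are finite-dimensional, and there is $D$ such that among any $D$ consecutive $W_i$ one is non-zero. Then $T$ and $\Hoch$ are $T_\fin(V)$ and $\Hoch_\fin(S(V^*))$ of [Sh].
\item[(II)] $W=W_0$ has any infinite dimension. Then $\Hoch$ is the full Hochschild complex.
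\item[(III)] $W=W_1$ has any infinite dimension. Then $\Hoch$ is the graded Hochschild complex, and $T=\bigoplus_{p,d}\Hom(\Lambda^pW,S^dW)$.
\end{itemize}

\subsection{Continuous operations}
\begin{defn}
A family in $\Hom_\fin(X,Y)$ is \emph{summable} if the auxiliary degrees occurring in it are bounded and each vector of $X$ is killed by almost all its members. A multilinear map $c$ between such spaces is \emph{continuous} if, for any summable families $(f^1_{i_1}),\dots,(f^n_{i_n})$, the family $c(f^1_{i_1},\dots,f^n_{i_n})$ is summable with sum $c(\sum f^1_{i_1},\dots,\sum f^n_{i_n})$.

A multilinear map is \emph{allowed} if it is continuous, for types I and II. For type III every multilinear map is allowed.
\end{defn}

On $T$ and $\Hoch$ the condition is imposed for fixed cohomological degrees. A family in $Y=\Hom_\fin(\kk,Y)$ is summable when almost all its members vanish. Compositions of continuous maps are continuous, and so are the brackets and the differential above.

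Write $\xi_\alpha=\partial/\partial x_\alpha$. A polyvector is a summable combination of monomials in the $x_\alpha,\xi_\alpha$. A family of monomials in $T^p$ is summable if its auxiliary degrees are bounded and each $\xi$-part occurs finitely often. Thus a continuous operation on $T$ is determined by the coefficients in
\[
c(m_1,\dots,m_n)=\sum_{m_0}c(m_1,\dots,m_n;m_0)\,m_0,
\]
where the $m_j$ are monomials.

\begin{lemma}\label{support}
An array of coefficients defines a continuous operation if and only if the following holds for all summable sets of monomials $S_1,\dots,S_n$. The monomials $m_0$, indexed by the tuples with $m_j\in S_j$ and $c(m_1,\dots,m_n;m_0)\ne0$, form a summable family. In particular, continuity is preserved when the coefficients are multiplied by arbitrary scalars.
\end{lemma}
\begin{proof}
Necessity is the definition applied to the $S_j$. Conversely, the monomials occurring in a summable family form a summable set, and each occurs in finitely many members. So the condition makes all the required sums finite on each $\xi$-part.
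\end{proof}

\subsection{The Hochschild--Kostant--Rosenberg map}
\begin{lemma}\label{hkr}
For any $W$, one has $\Hoch=\HKR(T)\oplus K$, where the projections are continuous and the subcomplex $K$ has a continuous contracting homotopy.
\end{lemma}
\begin{proof}
Antisymmetrization maps the Koszul resolution of the bimodule $S(W)$ to its bar resolution. Both are free graded resolutions, so this is a homotopy equivalence of auxiliary degree zero. Precomposition is continuous, so the induced map $\pi\colon\Hoch\to T$ is a continuous homotopy equivalence. As $\pi\HKR=\id$, we take $K=\ker\pi$.
\end{proof}

\subsection{The operators associated with graphs}\label{graphs}
A directed graph $\Gamma$ with $n$ vertices defines an $n$-linear operator $\LL_\Gamma$ on polyvectors in finitely many variables. One puts the arguments at the vertices, applies $\sum_\alpha(\partial/\partial\xi_\alpha)_v(\partial/\partial x_\alpha)_w$ for each edge $v\to w$, multiplies, and symmetrizes. The edges are odd. Call $\Gamma$ \emph{acyclic} if it has no oriented cycle.

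The complex $\GC$ is spanned by the connected acyclic graphs in which each vertex has at least two incoming or at least two outgoing edges. A graph with $n$ vertices and $e$ edges has degree $2n-2-e$. The differential splits vertices, and $\Gamma\mapsto\LL_\Gamma$ carries it to the Chevalley--Eilenberg differential. We use two known results.

\begin{theorem}[{[W2, Thm.~1]; see also [MW, \S2.2]}]\label{will}
One has $H^s(\GC)=0$ for $s\le0$. The space $H^1(\GC)$ is one-dimensional, spanned by a cocycle $\Upsilon$ with four vertices.
\end{theorem}

\begin{theorem}[{[Sh]; over $\mathbb Q$, [W2, Cor.~1]}]\label{shoi}
There are rational combinations $\LL_n$ of acyclic graphs and $\F_n$ of acyclic Kontsevich graphs with the following properties for every finite-dimensional $W$. The $\LL_n$ form an $L_\infty$ structure $\LL$ on $T$, in which $\LL_2$ is the Schouten bracket, $\LL_4$ is a non-zero multiple of $\LL_\Upsilon$, and $\LL_n=0$ for odd $n$. The $\F_n$ form an $L_\infty$ morphism $\F\colon(T,\LL)\to\Hoch$ with $\F_1=\HKR$.
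\end{theorem}

(Over $\mathbb Q$ the odd components can be gauged away one at a time. The lowest one is a cocycle, hence a coboundary by Theorem \ref{will}.)

The operator of an acyclic graph is continuous for every $W$. Indeed, it preserves the auxiliary degree. Fix summable sets of monomials and the $\xi$-part $\omega$ of the value, and order the vertices so that each edge goes to an earlier vertex. The $\xi$-part at a vertex consists of factors of $\omega$ and of those $\xi_\alpha$ for which $x_\alpha$ occurs at an earlier vertex. By induction, finitely many tuples of monomials contribute. For a Kontsevich graph one fixes the arguments of the Hochschild cochain in place of $\omega$. Identities between continuous maps can be checked on monomials, so Theorem \ref{shoi} holds for every $W$.

\section{The $L_\infty$ algebras $(T,\LL^\lambda)$}
\subsection{Deformations, isotopies and homotopies}
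Let $C^{n,s}$ be the space of allowed graded symmetric $n$-linear operations of degree $s$ on $T[2]$. They lower the total number of $\xi$'s by $2n-2-s$. The differential $\delta=[\LL_2,-]\colon C^{n,s}\to C^{n+1,s+1}$ defines the Chevalley--Eilenberg complex $C(T,T)$, with cohomology $H^{n,s}$.

A \emph{deformation} is an $L_\infty$ structure $\ell=\LL_2+\ell_3+\ell_4+\cdots$ with $\ell_n\in C^{n,1}$. The $L_\infty$ relations are homogeneous, so each $\lambda\in\kk$ gives a deformation
\[
\LL^\lambda=\LL_2+\lambda\LL_4+\lambda^2\LL_6+\cdots .
\]
All $L_\infty$ morphisms below have allowed Taylor components. An \emph{isotopy} is an $L_\infty$ morphism whose first component is the identity. A \emph{homotopy} of morphisms to $\mathfrak g$ is a morphism to $\mathfrak g\otimes\kk[t,dt]$, each component of which is a finite sum of allowed maps multiplied by forms. Two morphisms are \emph{homotopic} if a chain of homotopies joins them.

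\subsection{The main result}
\begin{MainTheor}\label{main}
Let $W$ be of type I, II or III, and let $\ell$ be any deformation.
\begin{itemize}
\item[(a)] There is exactly one $\lambda=\lambda(\ell)\in\kk$ such that $\ell$ is isotopic to $\LL^\lambda$.
\item[(b)] An $L_\infty$ quasi-isomorphism $(T,\ell)\to\Hoch$ with first component $\HKR$ exists if and only if $\lambda(\ell)=1$.
\item[(c)] Any two such quasi-isomorphisms are homotopic.
\end{itemize}
\end{MainTheor}

Shoikhet's structure and morphism are continuous by Section \ref{graphs}. So, for type I, his structure has $\lambda=1$, and every continuous morphism from it to $\Hoch$ that starts with $\HKR$ is homotopic to his.

\begin{coroll}
Suppose that every element of $\kk$ is a square. Then every deformation that is not isotopic to the Schouten bracket is quasi-isomorphic to $\Hoch$. For type III, a dg Lie algebra whose cohomology is isomorphic to the Lie algebra $T$ is quasi-isomorphic to exactly one of $T$ and $\Hoch$.
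\end{coroll}
\begin{proof}
If $\lambda=t^2\ne0$, multiplication by $t^{p-1}$ on $T^p$ is an isomorphism $(T,\LL^\lambda)\to(T,\LL)$. This proves the first claim. For type III, a minimal model of the given dg Lie algebra is a deformation, so the first claim applies to it. Finally, suppose that $\Hoch$ and $T$ were quasi-isomorphic. Then there would be an $L_\infty$ isomorphism $(T,\LL^1)\to(T,\LL^0)$. Composing it with the inverse of its first component would give an isotopy, contrary to (a).
\end{proof}

We deduce the Main Theorem from the following computation. Here $\bullet$ is the graph with one vertex and no edges, of degree $0$.

\begin{theorem}\label{cohom}
For $W$ of type I, II or III there is an isomorphism
\[
\bigoplus_{n\ge0,\ s}H^{n,s}\;\cong\;S\big(H(\GC)[-2]\oplus\kk{\bullet}[-2]\big)[2].
\]
Under it, $n$ is the number of vertices, $s$ is the degree, and $[\LL_\Gamma]$ corresponds to $[\Gamma]$.
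\end{theorem}

A product of classes of degrees $s_j$ has degree $\sum(s_j+2)-2$. By Theorem \ref{will} all $s_j$ are non-negative, so a product of two or more classes has degree at least $2$. Hence
\begin{equation}\label{low}
H^{n,0}=0\quad(n\ge2),\qquad H^{n,1}=0\quad(n\ne4),\qquad H^{4,1}=\kk\,[\LL_4]\ne0 .
\end{equation}

\section{A proof of the Main Theorem \ref{main}}
\subsection{Statement of the Key-Lemma}
For a graded space $U$, put $P_U(a,b)=\Hom_\fin(U^{\otimes a},U^{\otimes b})$ and $R_U=P_U(1,1)$. We picture an element of $P_U(a,b)$ as a vertex with $a$ inputs and $b$ outputs.

Fix pairs $(a_v,b_v)$ for $v=1,\dots,n$, and a number $b\ge0$. For types I and II we take $b=0$. Let $\mathcal K^q$ be the space of allowed multilinear maps
\[
R_W^{\,q}\times\prod_{v=1}^nP_W(a_v,b_v)\longrightarrow W^{\otimes b}
\]
that are alternating in the first $q$ arguments. These spaces form a Chevalley--Eilenberg complex $\mathcal K$ of the Lie algebra $R_W$.

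A \emph{wiring} is a bijection from the set of all outputs of the $n$ vertices to the set formed by all their inputs and the $b$ factors of the target. A matched pair is a \emph{strand}. A strand ending at the target is a \emph{leg}, and the other strands are \emph{edges}. (They run opposite to the edges of Section \ref{graphs}.) Composition along an acyclic wiring $\Gamma$ is an invariant element $O_\Gamma\in\mathcal K^0$.

\begin{klemma}\label{key}
Let $W$ be of type I, II or III. Then $H^q(\mathcal K)=0$ for $q>0$, and the $O_\Gamma$ with $\Gamma$ acyclic form a basis of $H^0(\mathcal K)$.
\end{klemma}

\subsection{The contribution of an oriented cycle}
Let $U$ be of type I, II or III. Let $M_1,\dots,M_r$, $r\ge0$, be spaces of the form $P_U(a',b')$, each with one marked input and one marked output. The marks make them $R_U$-bimodules. Form the unital algebra
\[
B=R_U\oplus M_1\oplus\dots\oplus M_r,\qquad M_iM_j=0 .
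\]
Let $Y$ be a finite product of further spaces $P_U(a',b')$, whose elements serve as parameters. The allowed multilinear maps $B^{q+1}\times Y\to U^{\otimes b}$ form a complex under the transpose of the Hochschild boundary of $B$.

\begin{lemma}\label{swindle}
This complex and its subcomplex of cyclic cochains have zero cohomology.
\end{lemma}
\begin{proof}
By Connes' exact sequence, which holds for any cocyclic vector space, it suffices to treat the Hochschild complex. We write maps on chains and use their transposes.

Put $\tilde U=U\otimes\kk[\tau]$, where $\deg\tau=1$ for type I and $\deg\tau=0$ otherwise. Define $\tilde B$ by replacing $U$ with $\tilde U$ in $R_U$ and in the marked inputs and outputs. Let $\sigma\in R_{\tilde U}$ be multiplication by $\tau$, and let $\sigma^*$ be its left inverse that kills $U\otimes1$. There are continuous multiplicative maps
\[
S,S'\colon B\to\tilde B,\qquad S(a)=a\otimes\id,\qquad S'(a)=\sigma S(a)\sigma^* .
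\]
They induce homotopic maps of Hochschild complexes. Indeed, since $\sigma^*\sigma=1$, the formula
\[
(a_0,\dots,a_q)\mapsto\sum_{j=0}^q(-1)^j(a_0\sigma^*,\sigma a_1\sigma^*,\dots,\sigma a_j\sigma^*,\sigma,a_{j+1},\dots,a_q)
\]
is a homotopy between the identity and the map induced by $a\mapsto\sigma a\sigma^*$.

Next we choose maps $s_\alpha\colon U\to\tilde U$ and $t_\alpha\colon\tilde U\to U$ with $\sum s_\alpha t_\alpha=\id$. The maps $s_0,t_0$ are the inclusion of, and the projection onto, $U\otimes1$.

For types II and III there is one more index. We let $s_1$ be an isomorphism $U\to\tau\tilde U$, and $t_1$ its inverse, extended by zero on $U\otimes1$.

For type I the other indices label a homogeneous basis $\tilde e_\alpha$ of $\tau\tilde U$. As the gaps are bounded, we can choose basis vectors $e_\alpha$ of $U$ with $|\deg e_\alpha-\deg\tilde e_\alpha|\le D$. Let $s_\alpha$ be the matrix unit $e_\alpha\mapsto\tilde e_\alpha$, and $t_\alpha$ the opposite matrix unit. The components of $\tilde U$ are finite-dimensional, so $\alpha\mapsto e_\alpha$ has finite fibres. Hence both families are summable.

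Consider the generalized trace from chains of $\tilde B$ to chains of $B$:
\[
\tr(a_0,\dots,a_q)=\sum_{\alpha_0,\dots,\alpha_q}(t_{\alpha_0}a_0s_{\alpha_1},\,t_{\alpha_1}a_1s_{\alpha_2},\,\dots,\,t_{\alpha_q}a_qs_{\alpha_0}).
\]
For types II and III the sum is finite. For type I, the family $(t_\alpha a_is_\beta)_{\alpha,i,\beta}$ is summable whenever $(a_i)$ is. So $c\circ\tr$ is defined and continuous for every continuous cochain $c$. In all cases $c\mapsto c\circ\tr$ is a chain map, because $\sum s_\alpha t_\alpha=\id$.

The operator $S(a)$ is block diagonal for $\tilde U=U\oplus\tau\tilde U$, with blocks $a$ and $S'(a)$. Therefore
\[
\tr\circ S=\id+\tr\circ S'.
\]
Since $S$ and $S'$ are homotopic, the identity is homotopic to zero.
\end{proof}

\subsection{Proof of the Key-Lemma}
\emph{Step 1: matrices.} For every $N$ we write $W\cong U\otimes\kk^N$ with $U$ of the same type. This is clear for types II and III. For type I, order a basis of $W$ by degree and cut it into consecutive groups of $N$ vectors. Give $U$ one basis vector for each group, with the degree of its first member. The isomorphism changes degrees by at most $ND$, so it preserves the spaces $P(a,b)$ and their summable families.

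Thus $P_W(a,b)=P_U(a,b)\otimes P_{\kk^N}(a,b)$. The subalgebra $\gl_N(\kk)\subset R_W$ acts on $\mathcal K^q$ through finite-dimensional tensor factors, hence semisimply. By Cartan's formula it acts trivially on cohomology. So $\mathcal K$ is quasi-isomorphic to its subcomplex of $\gl_N$-invariants.

\emph{Step 2: invariants.} Let $q+\sum b_v\le N$. By the two fundamental theorems of invariant theory, an invariant $q$-cochain is uniquely a sum over the wirings of $n+q$ vertices. Each term is a contraction of the indices of $\kk^N$, multiplied by an allowed multilinear map on the spaces $P_U$. The $q$ vertices coming from $R_W$ have one input and one output. So they either subdivide the strands of a wiring $\Gamma$ of the other $n$ vertices, or form separate circles.

To extract the term of a wiring, evaluate the cochain on tensors in which each strand carries its own basis vector of $\kk^N$. A composition of two such tensors vanishes unless it is taken along a strand. Therefore, as in [L, \S10.2], the differential is the sum of the bar differentials along the strands of $\Gamma$ and the cyclic differentials along the circles.

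Explicitly, in this range the invariant complex is $\bigoplus_\Gamma\bigoplus_{j\ge0}\mathcal K_\Gamma^{(j)}$. An element of $\mathcal K_\Gamma^{(j)}$ is an allowed map to $U^{\otimes b}$ with the following arguments:
\begin{itemize}
\item an element of $P_U(a_v,b_v)$ for each vertex $v$;
\item a word in $R_U$ for each strand of $\Gamma$;
\item $j$ non-empty cyclic words in $R_U$, in which the map is graded symmetric.
\end{itemize}
On an edge, the differential is transposed to the alternating sum of the products of neighbours in $(m|r_1|\dots|r_k|m')$, $k\ge1$. On a leg, $r_1$ acts on the value of the cochain in place of being multiplied with $m$. Since $N$ is arbitrary, it suffices to compute the cohomology of these complexes for every $U$.

\emph{Step 3: cycles.} A multicomplex with finitely many directions, in non-negative degrees, has zero cohomology if it does so in some group of directions.

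Let $j>0$. Then $\mathcal K_\Gamma^{(j)}$ is a direct summand of the analogous multicomplex with ordered cyclic words. That multicomplex is exact in the direction of the first word, by Lemma \ref{swindle} with $r=0$.

Now let $j=0$, and suppose that $\Gamma$ has an oriented cycle. Choose one without repeated vertices, and let $M_1,\dots,M_r$ be the spaces at its vertices, marked by the cycle. Treat all other arguments as parameters. In the directions of the edges of the cycle, $\mathcal K^{(0)}_\Gamma$ is a direct summand of the cyclic complex of $B$, up to a shift. This summand corresponds to the cyclic words that contain $M_1,\dots,M_r$ once each, in this order. It is exact by Lemma \ref{swindle}.

\emph{Step 4: acyclic wirings.} Let $j=0$ and let $\Gamma$ be acyclic. A vertex without inputs carries a tensor power of $U$, so we may replace it by several vertices carrying $U$. If $\Gamma$ has an edge, then by acyclicity some edge starts at such a vertex. It carries words $(m|r_1|\dots|r_k|u)$ with $u\in U$.

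Choose homogeneous $e\in U$ and $\varepsilon\in P_U(1,0)$ with $\varepsilon(e)=1$, and consider
\[
(m|r_1|\dots|r_k|u)\mapsto(-1)^{k+1}(m|r_1|\dots|r_k|u\varepsilon|e).
\]
This is a homotopy between the identity and a projection. The projection kills the words with $k>0$ and sends $(m|u)$ to $(m\,u\varepsilon|e)$. It is the composite of $(m|u)\mapsto m(u\otimes-)$ with the section $m'\mapsto(\varepsilon\otimes m'|e)$. All these maps are continuous and commute with the actions on the other inputs and outputs. So we may delete the edge, its initial vertex and the corresponding input of $m$, without changing the cohomology.

We repeat this until only legs remain. If $b=0$, the remaining complex is $\kk$. If $b>0$, we are in type III, and it computes $\mathrm{Ext}_{R_U^{\otimes b}}(U^{\otimes b},U^{\otimes b})$. This is also $\kk$, because $U\cong R_U\,e\varepsilon$ is projective and $e\varepsilon\,R_U\,e\varepsilon=\kk\,e\varepsilon$. Pulling the generator back through the deletions gives the composition along $\Gamma$, which corresponds to $O_\Gamma$. \qed

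\subsection{Restriction to the origin}\label{origin}
Let $T^+\subset T$ be the subalgebra of polyvectors with no terms of total degree one in the variables $z=(x_\alpha,\xi_\alpha)$. Restricting the arguments to $T^+$ and evaluating at $z=0$ gives a chain map $\rho\colon C(T,T)\to C(T^+,\kk)$.

The vector fields $E=\sum x_\alpha\xi_\alpha$ and $E'=\sum(\deg x_\alpha)x_\alpha\xi_\alpha$ lie in $T^+$. Each multiplies a coefficient of a cochain by an integer weight. By Lemma \ref{support}, we may project continuous cochains to weight zero and divide by the non-zero weights. By Cartan's formula, both complexes are therefore quasi-isomorphic to their parts of $E$-weight zero, and also to their parts of $E'$-weight zero. For type III the same holds for arbitrary cochains, since $T$ is then the direct sum of the eigenspaces of $E=E'$.

\begin{lemma}\label{shapiro}
On continuous cochains, $\rho$ is a quasi-isomorphism.
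\end{lemma}
\begin{proof}
We work in $E'$-weight zero. Then, for summable sets of arguments and a fixed $\xi$-part $\omega$ of the value,
\begin{equation}\label{bounded}
\text{the $x$-part of the value has bounded auxiliary degree.}
\end{equation}

Let $\gamma=\sum_m\gamma_m\,m$ be the generic polyvector of degree $2$. An array of coefficients is a formal series in the graded variables $\gamma_m$ and $z$. The differential is the derivation given by $\delta z=[\gamma,z]$ and $\sum(\delta\gamma_m)m=-\frac12[\gamma,\gamma]$.

Take a second set of variables $y$ and put $\tilde\gamma(y)=\gamma(z+y)$. Write $\tilde\gamma=\tilde\gamma_0+\tilde\gamma_1+\tilde\gamma_+$ for the parts of degree $0$, $1$ and $\ge2$ in $y$. With brackets taken in $y$, we have $\delta z=[\tilde\gamma_1,y]$, and the chain rule gives
\[
\delta\tilde\gamma=-\tfrac12[\tilde\gamma,\tilde\gamma]+[\tilde\gamma_1,\tilde\gamma]=\tfrac12[\tilde\gamma_1,\tilde\gamma_1]-\tfrac12[\tilde\gamma_+,\tilde\gamma_+].
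\]
Let $\Phi$ substitute the coefficients of $\tilde\gamma$ for those of $\gamma$. Then $\rho\Phi=\rho$, and $\delta'=\Phi^{-1}\delta\Phi$ acts on $z$ and on the coefficients of $\gamma$ by
\[
\delta'z=[\gamma_1,z],\qquad\delta'\gamma_0=\tfrac12[\gamma_1,\gamma_1],\qquad\delta'\gamma_1=0,\qquad\delta'\gamma_+=-\tfrac12[\gamma_+,\gamma_+].
\]

We check that $\Phi^{\pm1}$ preserve continuity. The value $(\Phi^{\pm1}c)(m_1,\dots,m_n)$ is a linear combination of the terms $c(m_1',\dots,m_n')\,m_1''\cdots m_n''$ with $m_j=\pm m_j'm_j''$. Fix $\omega$ and summable sets $S_j\ni m_j$. The $\xi$-part of $m_j''$ divides $\omega$, and its auxiliary degree is bounded by \eqref{bounded}. So the relevant $m_j'$ form a summable set, and each of them comes from finitely many $m_j\in S_j$. As $c$ is continuous, finitely many terms contribute.

The map $\rho$ is onto, so it remains to show that $(\ker\rho,\delta')$ is exact. Filter it by the power of $\gamma_0$. This filtration is finite in each arity, and passing to the associated graded complex removes the term $\delta'\gamma_0$. Up to sign, the $[\gamma_1,z]$ are the coefficients of $\gamma_1$. Let $h$ be the derivation that sends $[\gamma_1,z]$ to $z$ and kills the other generators. Its commutator with the graded differential is the total degree in $z$ and $\gamma_1$. This is positive on $\ker\rho$, and we may divide by it.

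Finally, $h$ preserves continuity. Up to signs and constant factors, $hc$ is
\[
\sum_\alpha c(x_\alpha,\dots)\,\xi_\alpha+\sum_\alpha c(\xi_\alpha,\dots)\,x_\alpha .
\]
For fixed $\omega$ the first sum is finite. In the second, $\deg x_\alpha$ is bounded by \eqref{bounded}, so the relevant $\xi_\alpha$ form a summable set.
\end{proof}

\subsection{Proof of Theorem \ref{cohom}}\label{prcohom}
Identify $R_W$ with the linear vector fields. The space $T^{p,d}=\Hom_\fin(\Lambda^pW,S^dW)$ is an $R_W$-equivariant direct summand of $P_W(p,d)$. We work in $E$-weight zero.

\emph{Types I and II.} By Lemma \ref{shapiro} we may use $C(T^+,\kk)$. A cochain of arity $n$ and degree $s$ involves only the finitely many products $\prod T^{p_v,d_v}$ with $\sum p_v=\sum d_v=2n-2-s$. Consider the Hochschild--Serre filtration, by the number of arguments with $(p_v,d_v)\ne(1,1)$. It is finite in each arity. Its graded pieces are sums of direct summands of complexes $\mathcal K$ with $b=0$. By Key-Lemma \ref{key}, the subcomplex $\G^+$ of cochains relative to $R_W$ is quasi-isomorphic to $C(T^+,\kk)$.

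The Key-Lemma also describes $\G^+$. Symmetrizing the wirings gives acyclic graphs with odd edges. They have no univalent vertex, and no bivalent vertex with one incoming and one outgoing edge. These are the disjoint unions of graphs of $\GC$ and isolated vertices.

Disjoint union is the product of cochains, for which $\delta$ is a derivation. An isolated vertex is a cocycle, since brackets in $T^+$ have no constant term. The cochain of $\Gamma\in\GC$ is $\rho\LL_\Gamma$. Hence, as a complex,
\[
\G^+=S\big(\GC[-2]\oplus\kk{\bullet}[-2]\big)[2].
\]
This proves the theorem for types I and II.

\emph{Type III.} In weight zero, $C^{n,s}$ is the product, over the types $(p_v,d_v)$, of spaces of graded symmetric multilinear maps $\prod T^{p_v,d_v}\to T^{p,d}$. Here $(p,d)$ is determined by the other data. Such a map can be regarded as having one more argument, in $\Lambda^pW\subset P_W(0,p)$, and values in $S^dW\subset W^{\otimes d}$. So the same filtration and the Key-Lemma show that the relative cochains form a quasi-isomorphic subcomplex $\G\subset C(T,T)$.

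The complex $\G$ consists of formal series of acyclic graphs, with one leg for each variable $z$ in the value. The map $\rho\colon\G\to\G^+$ is onto. Its kernel consists of the series of graphs that have a leg or a univalent vertex.

Filter the kernel by the number of legs plus the number of vertices. This filtration is complete. The part $z\mapsto[\gamma_1,z]$ of $\delta$ preserves that number, and all other parts raise it. This part replaces a leg by a univalent vertex. The operator $h$ of Lemma \ref{shapiro} does the reverse, so it preserves $\G$. Their commutator counts the legs and the univalent vertices, and is invertible on the kernel. So the kernel is exact, and $H(\G)=H(\G^+)$. \qed

\subsection{End of the proof}
We use \eqref{low} and two standard consequences of the $L_\infty$ relations. First, if two deformations agree in arities below $n$, then the difference of their $n$-th components is a cocycle. Second, if an isotopy $F\colon\ell\to\ell'$ has $F_j=0$ for $1<j<n$, then
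\begin{equation}\label{gauge}
\ell_j=\ell'_j\quad(j\le n),\qquad\ell_{n+1}-\ell'_{n+1}=\pm\delta F_n .
\end{equation}
We can transport $\ell$ along $F=\exp\phi$ for any $\phi\in C^{n,0}$, $n\ge2$.

\emph{Proof of (a).} Since $H^{3,1}=0$, an isotopy makes $\ell_3=0$. Then $\ell_4$ is a cocycle, and a second isotopy makes $\ell_4=\lambda\LL_4$ for some $\lambda$. For $n=5,6,\dots$ in turn, $\ell_n-\LL_n^\lambda$ is a cocycle, hence a coboundary, and we remove it. Each Taylor component is changed finitely often. So the composite is an allowed isotopy $\ell\to\LL^\lambda$.

Now let $F\colon\LL^\lambda\to\LL^\mu$ be an isotopy. By \eqref{gauge}, $\delta F_2=0$, so $F_2=\delta\eta$ with $\eta\in C^{1,-1}$. Composing $F$ with the automorphism $\exp(-[\LL^\lambda,\eta])$ of $\LL^\lambda$, we may assume $F_2=0$. Then $(\lambda-\mu)\LL_4=\pm\delta F_3$, so $\lambda=\mu$.

\emph{Proof of (b).} By the minimal model theorem [K97, \S4], the splitting of Lemma \ref{hkr} extends to an $L_\infty$ isomorphism
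\[
\Hoch\cong(T,\ell^H)\times K,
\]
where $K$ has only a differential. The inductive construction uses finitely many compositions of the bracket, the projections and the contraction of $K$ in each arity. So all its components are continuous.

A morphism $(T,\ell)\to\Hoch$ with first component $\HKR$ is therefore a pair. It consists of an isotopy $\ell\to\ell^H$ and a morphism $f\colon(T,\ell)\to K$ with $f_1=0$. Applied to $\F$, this shows that $\ell^H$ is a deformation with $\lambda(\ell^H)=1$. Now (b) follows from (a).

\emph{Proof of (c).} The morphism $f$ is just a chain map from the Chevalley--Eilenberg coalgebra of $\ell$ to $K$. If $\kappa$ is the contraction of $K$, then $tf+dt\,\kappa f$ is a homotopy from $0$ to $f$.

Two isotopies $\ell\to\ell^H$ differ by an isotopy of $\ell$ to itself. Write the latter as $\exp\phi$, where $\phi\in\prod_{n\ge2}C^{n,0}$ and $[\ell,\phi]=0$. The lowest component of $\phi$ is a cocycle, so by \eqref{low} it equals $\delta\eta'$ for some $\eta'$. Subtracting $[\ell,\eta']$ and iterating, we get $\phi=[\ell,\eta]$ with $\eta\in\prod_{n\ge1}C^{n,-1}$. Let $d_t$ be the de Rham differential of $\kk[t,dt]$. Then $\exp[\ell+d_t,\,t\eta]$ commutes with $\ell+d_t$, and is a homotopy from the identity to $\exp\phi$. \qed

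\appendix
\section{The failure of uniqueness for lacunary gradings}
Let $\dim W=\infty$ and $\dim W_i<\infty$ for all $i$. Let $d_1<d_2<\cdots$ be the degrees occurring in $W$. Cochains and morphisms are understood to be continuous.

\begin{prop}
\begin{itemize}
\item[(1)] If the differences $d_{j+1}-d_j$ are unbounded, then $H^{2,0}\ne0$. Thus Theorem \ref{cohom} holds for $W$ if and only if $W$ is of type I.
\item[(2)] If $\kk=\mathbb C$ and the ratios $d_{j+1}/d_j$, $j\ge2$, are unbounded, then there are two non-homotopic morphisms $(T,\LL)\to\Hoch$ with first component $\HKR$.
\end{itemize}
\end{prop}
\begin{proof}
Choose an infinite set $J$ of indices along which the difference, or in (2) the ratio, tends to infinity. Put $f(d_j)=\#\{i\in J:i<j\}$ and $f_\alpha=f(\deg x_\alpha)$.

In a term of a graph operator each edge carries an index $\alpha$. We call $\deg x_\alpha$ the \emph{size} of the edge. Fix summable sets of arguments and the $\xi$-part of the value. By \eqref{bounded},
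\begin{equation}\label{balance}
\begin{gathered}\text{at each vertex the total incoming and the total outgoing size}\\ \text{differ by a bounded amount.}\end{gathered}
\end{equation}
Moreover, only finitely many terms have all sizes below a given bound.

(1) Define $\Delta_f=\sum f_\alpha\,\partial^2/\partial x_\alpha\partial\xi_\alpha$ on monomials. The cocycle $\delta\Delta_f$ is a sum of terms with two vertices joined by two edges $\alpha,\beta$, weighted by $\pm(f_\alpha-f_\beta)$. If the edges are parallel, their sizes are bounded by \eqref{balance}. If they are opposite, their sizes differ by a bounded amount, and only finitely many such pairs have $f_\alpha\ne f_\beta$. So $\delta\Delta_f$ is continuous.

Suppose that $\delta\Delta_f=\delta\eta$ with $\eta$ continuous. Evaluate on $(x_\alpha\xi_\beta,x_\beta\xi_\alpha)$ at $z=0$. This shows that $f_\alpha-\eta(x_\alpha\xi_\alpha)(0)$ is independent of $\alpha$. But $\eta(x_\alpha\xi_\alpha)=0$ for almost all $\alpha$, while $f$ is unbounded. This is a contradiction.

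(2) By [MW, \S1.2], together with [W2, Cor.~1], there is an isotopy $G$ from the Schouten bracket to $\LL$ in all finite dimensions, given by directed graphs that may have oriented cycles. The divergence $\Delta=\sum\partial^2/\partial x_\alpha\partial\xi_\alpha$ is a derivation of the Schouten bracket. So $\Delta'=G\Delta G^{-1}$ is a series of directed graphs with $[\LL,\Delta']=0$. This is an identity of graphs, since it holds in all finite dimensions.

Define $\Delta'_f$ by multiplying each term of $\Delta'$ by $f$ of its largest size. We claim that $\phi=[\LL,\Delta_f']$ is continuous. For a term of $\phi$, let $L$ be the largest size of all edges, and $L'$ the largest size of the edges coming from $\Delta'$. As $[\LL,\Delta']=0$, we may replace the weight $f(L')$ by $f(L')-f(L)$.

Suppose that $L$ is large. Start from an edge of size $L$, and at each vertex continue along the largest outgoing edge. By \eqref{balance}, we reach an oriented cycle with all sizes at least $cL$, where $c>0$ depends only on the graph. The graphs of $\LL$ are acyclic, so this cycle contains an edge of $\Delta'$. Thus $cL\le L'\le L$, and the choice of $J$ gives $f(L')=f(L)$ for large $L$. This proves the claim.

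So $\exp\phi$ is a continuous isotopy of $\LL$ to itself, with second component $\delta\Delta_f$. Along a homotopy of isotopies, the second component changes by a coboundary. Projecting to $(T,\ell^H)$ and using (1), we see that $\F$ and $\F\circ\exp\phi$ are not homotopic.
\end{proof}

\section{A discontinuous cocycle}
\begin{prop}
Let $W_0=0$ and $\dim W_i=1$ for $i\ge1$. If all multilinear cochains are admitted, then $H^{2,0}\ne0$.
\end{prop}
\begin{proof}
Here every formal series in $z$ that is homogeneous for the cohomological and auxiliary degrees lies in $T$. So $T$ is the bigraded module coinduced from the trivial $T^+$-module. By Shapiro's lemma it suffices to find a non-trivial scalar $2$-cocycle of bidegree zero on the Lie algebra $T^+$.

Let $A$ be the algebra of sequences in $\kk$ modulo the finitely supported ones, and let $\sigma$ be the shift. The quotient of $R_W$ by the finite matrices is $A\rtimes_\sigma\mathbb Z$. Taking the component in $R_W$ gives a Lie homomorphism $T^+\to A\rtimes\mathbb Z$.

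Put $a_0=1$ and $a_{n+1}=2^{a_n}$, and let $f=(a_{2n})$ and $g=(a_{2n+1})$. A non-zero polynomial in the shifts of $f$ and $g$ has finitely many zero entries. So these shifts are algebraically independent in any residue field $\mathbb K$ of $A$.

We claim that $df\wedge dg\notin(1-\sigma)\Omega^2_{A/\kk}$. Otherwise there is $\theta$ such that
\[
\sum_{j=0}^{m-1}d(\sigma^jf)\wedge d(\sigma^jg)=\theta-\sigma^m\theta\qquad\text{for all }m.
\]
In $\Omega^2_{\mathbb K/\kk}$ the left side has rank $2m$, while the right side has bounded rank. This proves the claim.

Hence there is a $\sigma$-invariant functional $\chi$ on $\Omega^2_{A/\kk}$ with $\chi(df\wedge dg)=1$. Applying $\chi\circ d$ to the component at $0\in\mathbb Z$ gives a closed trace $\int$ on $\Omega^1_{A/\kk}\rtimes\mathbb Z$. Then $(a,b)\mapsto\int a\,db$ is a cyclic $1$-cocycle, hence a Lie $2$-cocycle. Its pull-back to $T^+$ takes the value $1$ on the commuting diagonal vector fields $f$ and $g$. So it is not a coboundary.
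\end{proof}

\end{document}
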